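\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cPr}{\mathrm{Prob}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Po}{\mathrm{Poi}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

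\title[On the maps that commute with convolution]{On the maps that commute with convolution, and the Boltzmann distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all maps of probability distributions that commute with sums of independent random variables. Up to a shift, every homomorphism from the convolution semi-group of Borel probability measures on $\R^d$ to that on $\R^k$ takes the law of $X$ to the law of $A_1X_1+\cdots+A_nX_n$, where the $X_l$ are independent copies of $X$ and the $A_l$ are fixed matrices. No continuity, measurability or support condition is assumed. As a consequence, we characterize the Boltzmann distribution for systems with arbitrary spectra, with no hypothesis on supports.
\end{abstract}

\maketitle

\section{Introduction}

The energy levels of a physical system are recorded by its density of states, a measure $\sigma$ on $\R$. At inverse temperature $\beta$, the energy of the system follows the Boltzmann distribution
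\begin{align*}
  \dd\Phi_\beta[\sigma](x)=\frac{\ee^{-\beta x}\,\dd\sigma(x)}{Z_\sigma(\beta)},
  \qquad Z_\sigma(\beta)=\int \ee^{-\beta x}\,\dd\sigma(x).
\end{align*}
Two uncoupled systems together have density of states $\sigma_1*\sigma_2$, and their energies are independent. Accordingly, $\Phi=\Phi_\beta$ satisfies
\begin{align}\label{eq:commute}
  \Phi[\sigma_1*\sigma_2]=\Phi[\sigma_1]*\Phi[\sigma_2].
\end{align}

Sandomirskiy and Tamuz~\cite{ST} proved a converse: on finitely supported measures on the integers or the rationals, a map that satisfies \eqref{eq:commute} and preserves supports is one of the maps $\Phi_\beta$. Their theorem leaves out infinite and continuous spectra, such as those of an oscillator or a gas. Its proof is also driven by the support condition, and so it does not reveal how much is forced by independence itself.

In this paper we study \eqref{eq:commute} with no further assumption, on the class of all probability measures. We find every solution, in every dimension. We then deduce a derivation of the Boltzmann distribution in which neither the supports, nor the temperature, nor the class of admissible systems is prescribed.

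\subsection*{Definitions and Results}
Let $\cPr(\R^d)$ be the set of \emph{all} Borel probability measures on $\R^d$, with the operation of convolution. A \emph{homomorphism} is any map that satisfies \eqref{eq:commute}. A map $h\colon\cPr(\R^d)\to\R^k$ is \emph{additive} if $h(\mu*\nu)=h(\mu)+h(\nu)$.

There are two evident ways to build a homomorphism. One can take a fixed linear combination of independent samples from $\mu$, and one can translate by an additive function of $\mu$. Our main result is that there is no third way.

\begin{maintheorem}\label{thm:main}
For every homomorphism $\Phi\colon\cPr(\R^d)\to\cPr(\R^k)$ there are an integer $n\geq0$, non-zero linear maps $A_1,\ldots,A_n\colon\R^d\to\R^k$, and an additive $h\colon\cPr(\R^d)\to\R^k$ such that, for every $\mu$, the measure $\Phi[\mu]$ is the law of
\begin{align*}
  A_1X_1+\cdots+A_nX_n+h(\mu),
\end{align*}
where $X_1,\ldots,X_n$ are independent with law $\mu$. The function $h$ is unique, and the maps $A_l$ are unique up to order.
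\end{maintheorem}

The shift cannot be omitted: Ruzsa and Sz\'ekely~\cite{RS} showed, using the axiom of choice, that the expectation extends to an additive function on $\cPr(\R)$. But it is the only possible irregularity.

\begin{corollary}\label{cor:borel}
A homomorphism $\cPr(\R^d)\to\cPr(\R^k)$ is Borel measurable for the weak topologies if and only if $h=0$. In that case it is continuous.
\end{corollary}

Thus the measurable endomorphisms of $\cPr(\R)$ are indexed by the finite multisets of non-zero reals. Theorem~\ref{thm:main} also shows that distributions cannot be simplified in a way that respects independent sums. If a homomorphism on $\cPr(\R)$ takes values in the measures on $\Z$, or in the infinitely divisible laws, or in the laws with finite variance, then all its values are point masses. To see this, apply it to a Gaussian, a Bernoulli or a Cauchy law, respectively.

We turn to the Boltzmann distribution. Call a non-zero Borel measure $\sigma$ on $\R$ a \emph{density of states} if $Z_\sigma(\beta)<\infty$ for at least one $\beta\in\R$, which may depend on $\sigma$. Its total mass may be infinite. We identify proportional measures, and say that $\sigma$ is a \emph{two-level system} if its support has exactly two points. In the next theorem the support condition is replaced by the requirement that every energy distribution be the equilibrium of exactly one system.

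\begin{maintheorem}\label{thm:boltzmann}
Let $\cS$ be a convolution semi-group of densities of states that contains a two-level system, and let $\Phi\colon\cS\to\cPr(\R)$ be a bijective homomorphism. Then there is a unique $\beta\in\R$ such that $Z_\sigma(\beta)<\infty$ for all $\sigma\in\cS$. Moreover, there are a constant $c\neq0$ and an additive $h\colon\cS\to\R$ such that $\Phi[\sigma]$ is the law of $cE+h(\sigma)$, where $E$ has law $\Phi_\beta[\sigma]$.
\end{maintheorem}

In other words, a common temperature emerges, and $\Phi$ is the Boltzmann map up to the choice of the unit and the origin of energy. The hypotheses are met by $\Phi_\beta$ on its natural domain $\cM_\beta=\{\sigma: Z_\sigma(\beta)<\infty\}$. The two-level system is needed: the endomorphism $X\mapsto X_1+X_2-X_3$ is injective, because $z\mapsto z|z|^2$ is, and its inverse is a bijective homomorphism onto $\cPr(\R)$ that is not of the stated form.

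Bijectivity can in turn be traded for a one-sided condition on supports. This works in any dimension, that is, for any number of conserved quantities. For $\beta\in\R^d$, define $\Phi_\beta$ and $\cM_\beta$ as above, with $\beta\cdot x$ in place of $\beta x$.

\begin{corollary}\label{cor:support}
Let $\beta\in\R^d$. The only homomorphism $\Phi\colon\cM_\beta\to\cPr(\R^d)$ with $\supp\Phi[\sigma]\subseteq\supp\sigma$ for all $\sigma$ is $\Phi_\beta$.
\end{corollary}

It is essential in Theorem~\ref{thm:main} that $\Phi$ be defined on all measures. On laws with finite variance, one can map $\mu$ to the centered Gaussian with the same variance. On finitely supported measures on $\Z_{\geq0}$, one can fix any $\nu$ and map $\mu$ to $\nu^{*m}$, where $m$ is the multiplicity of $-1$ as a root of the generating function of $\mu$. So our results do not contain the theorem of~\cite{ST}, and they do not address the questions raised there about finitely supported measures.

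\subsection*{Proof techniques}
We regard $\Phi$ as a multiplicative map of characteristic functions. The goal is the formula
\begin{align*}
  \Phi[\varphi](t)=\ee^{i h\cdot t}\,\varphi(A_1^{\mathsf T}t)\cdots\varphi(A_n^{\mathsf T}t).
\end{align*}
The starting point is that $\cPr(\R^d)$ is not cancellative, since characteristic functions can vanish on open sets. This implies that $\Phi[\varphi](t)$ depends only on the values of $\varphi$ near a compact set $S_t$ of ``frequencies.'' The proof identifies these sets in three steps.

First, we show that $|\Phi[\varphi](t)|$ is governed by a finite positive measure on $S_t$. By cutting small holes in $\varphi$, we show that every non-zero point of $S_t$ is an atom of this measure. In particular $S_t$ is countable.

Second, the Baire category theorem gives isolated frequencies that move continuously with $t$, and a positive definiteness argument finds places where they move affinely. At such a place $\Phi$ acts by raising $\varphi$ to a power. By Katznelson's converse to the Wiener--L\'evy theorem, the power is an integer.

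Third, bounded pointwise limits of Fourier--Stieltjes transforms of bounded norm agree almost everywhere with continuous functions. An integer weight therefore cannot fade away, and each affine piece extends to a global linear map.

\subsection*{Open questions}

\subsubsection*{Other groups}
It is natural to ask for the homomorphisms $\cPr(G)\to\cPr(H)$ for other locally compact groups. New ones appear when $H$ has non-trivial compact subgroups, since $\cPr(H)$ then has non-trivial idempotents.

\subsubsection*{Light tails}
On the measures with an everywhere finite moment generating function, all the maps $\Phi_\beta$ are automorphisms. Is every automorphism of this semi-group, up to a shift, the composition of some $\Phi_\beta$ with a linear change of variables?

\subsection*{Related literature}
The closest earlier work is~\cite{ST}. From it we borrow the idea of extending $\Phi$ to signed measures by dividing out an auxiliary factor. Lemma~\ref{lem:dominate}, which supplies the factor, is a variant of the convolution quotient representations of Ruzsa and Sz\'ekely and of Mattner; see~\cite{RS,Mattner99}.

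Homomorphisms from $\cPr(\R)$ into \emph{groups} are well studied~\cite{RS}. Hal\'asz showed that there is no non-trivial continuous one into the reals or the circle (see~\cite{Mattner99}), and Mattner~\cite{Mattner04} extended this to all Hausdorff groups. Fritz, Mu and Tamuz~\cite{FMT} ruled out monotone ones into $\R$; see~\cite{MPST} for bounded random variables. A homomorphism into a group sees only the germ of the characteristic function at the origin, whereas an endomorphism can see all of it. We know of no earlier classification of the endomorphisms of $\cPr(\R)$, even the continuous ones.

In harmonic analysis, \emph{linear} homomorphisms of convolution algebras were described by Beurling and Helson~\cite{BH} and Cohen~\cite{Cohen}. Proposition~\ref{prop:branches} is in the spirit of~\cite{BH}. Maps of the pointwise form $\varphi\mapsto H\circ\varphi$ were studied by Helson, Kahane, Katznelson and Rudin~\cite{HKKR} for Fourier transforms, and by Herz~\cite{Herz} for positive definite functions. Our maps are assumed to be neither linear nor pointwise.

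\section{Preliminaries}

We write $B_r$ for the open ball of radius $r$ about the origin, and ``near'' for ``on a neighborhood of.'' The letters $C,c$ denote positive constants that may change from line to line.

The \emph{transform} of a finite complex measure $\nu$ is $\hat\nu(s)=\int\ee^{is\cdot x}\,\dd\nu(x)$, and $\|\hat\nu\|=\|\nu\|$ is the total variation norm. This norm is submultiplicative, and is unchanged by translating or dilating $\hat\nu$. Let $\cB$ be the real Banach algebra of transforms of real signed measures on $\R^d$. These are the transforms with $f(-s)=\overline{f(s)}$. Let
\begin{align*}
  \cG=\{f\in\cB : \supp f\text{ is a compact subset of }\R^d\setminus\{0\}\}.
\end{align*}
Mollifying shows that the smooth elements of $\cG$ are dense in $\cG$.

For a finite positive measure $\theta$, the compound Poisson law and its characteristic function are
\begin{align*}
  \Po(\theta)=\ee^{-\|\theta\|}\sum_{n\geq0}\frac{\theta^{*n}}{n!},
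  \qquad E_\theta=\exp\big(\hat\theta-\hat\theta(0)\big).
\end{align*}
We use standard facts about infinitely divisible laws, for which see~\cite{Sato}.

We fix two auxiliary functions. The first is a smooth even $V\colon\R^d\to[0,1]$, equal to $1$ near the origin and compactly supported in $B_1$. For $s_0\neq0$ and $0<w<|s_0|/2$, put
\begin{align*}
  V_{s_0,w}(s)=V\Big(\frac{s-s_0}{w}\Big)+V\Big(\frac{s+s_0}{w}\Big).
\end{align*}
Then $V_{s_0,w}\in\cG$ and $\|V_{s_0,w}\|\leq2\|V\|$.

The second is a strictly positive probability density $W$ with $\hat W$ compactly supported in $B_1$. We obtain it by convolving a normalized multiple of $(1+|x|)^{-d-1}$ with a Schwartz probability density whose transform is so supported. Put $W_r(x)=r^dW(rx)$, so that $\supp\hat W_r\subset B_r$. For each $r>0$ and each probability measure $\mu$ there is a $c>0$ such that
\begin{align}\label{eq:W}
  (W_r*\mu)(x)\geq c\,(1+|x|)^{-d-1}.
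\end{align}

The following fact is classical; see~\cite[\S2.6]{Rudin}.

\begin{lemma}[Wiener]\label{lem:wiener}
Let $f$ be a transform. If $f(s_0)=0$, then $\|f\cdot V((\cdot-s_0)/w)\|\to0$ as $w\to0$. If $f(s_0)\neq0$, then every continuous branch of $\log f$ agrees near $s_0$ with a transform.
\end{lemma}

\begin{proof}
Take $s_0=0$, $f=\hat\nu$ and $V=\hat v$. If $f(0)=0$, the norm in question is at most $\int\|v(\cdot-wy)-v\|_{L^1}\,\dd|\nu|(y)$, which tends to zero. For the second claim, apply the first to $f/f(0)-1$ and use the power series of the logarithm.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $\ell\colon\cB\to\C$ be additive, with $|\ell(f)|\leq C\|f\|$. Suppose that $\ell$ vanishes on the constants, on the smooth elements of $\cG$, and, for some $R$, on all functions that vanish on $B_R$. Then $\ell=0$.
\end{lemma}

\begin{proof}
By density, $\ell$ vanishes on $\cG$. Suppose $f(0)=0$, and choose $R'$ such that $V(\cdot/R')=1$ on $B_R$. Write
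\begin{align*}
  f=fV(\cdot/w)+f\big(V(\cdot/R')-V(\cdot/w)\big)+f\big(1-V(\cdot/R')\big).
\end{align*}
Then $\ell$ vanishes on the last two terms, and the norm of the first tends to zero with $w$.
\end{proof}

For an open ball $B$ in a Euclidean space, let $\cA(B)$ be the Banach algebra of restrictions of transforms to $B$, with the quotient norm $\|\cdot\|_B$. This norm dominates the supremum norm, and is unchanged by conjugation and by multiplication by a character. A characteristic function has norm at most one. The next lemma is also classical.

\begin{lemma}\label{lem:limit}
If a bounded sequence in $\cA(B)$ converges almost everywhere to $u$, then $u$ agrees almost everywhere with an element of $\cA(B)$, and in particular with a continuous function.
\end{lemma}

\begin{proof}
The sequence consists of restrictions of $\hat\kappa_j$ with $\|\kappa_j\|$ bounded. Let $\kappa$ be a weak$^*$ limit point of $(\kappa_j)$. For $\eta\in C_c^\infty(B)$ we have $\int\hat\kappa_j\eta=\int\hat\eta\,\dd\kappa_j$. In the limit, $\int u\eta=\int\hat\kappa\eta$.
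\end{proof}

\begin{lemma}\label{lem:atoms}
Let $B\subset\R^k$ be a ball, and let $\kappa_t$ be a finite complex measure on $\R^d$ for each $t$ in a subset of $B$ of full measure. Suppose that for every $x\in\R^d$, the function $t\mapsto\hat\kappa_t(x)$ is the restriction of an element of $\cA(B)$ of norm at most $C$. Then for every affine $\xi\colon\R^k\to\R^d$, the function $t\mapsto\kappa_t(\{\xi(t)\})$ agrees almost everywhere with a continuous function.
\end{lemma}

\begin{proof}
Let $\gamma_j$ be uniform on the finite set $(j^{-1}\Z\cap[-j,j])^d$. Then $\hat\gamma_j$ converges pointwise to the indicator of $\{0\}$, and so
\begin{align*}
  \int\ee^{-ix\cdot\xi(t)}\hat\kappa_t(x)\,\dd\gamma_j(x)
  =\int\hat\gamma_j(s-\xi(t))\,\dd\kappa_t(s)\longrightarrow\kappa_t(\{\xi(t)\}).
\end{align*}
Since $\xi$ is affine, the left-hand side has norm at most $C$ in $\cA(B)$. Apply Lemma~\ref{lem:limit}.
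\end{proof}

Finally, we need one deeper result~\cite{Katznelson,HKKR}; see also~\cite[Chapter~6]{Rudin}.

\begin{theorem}[Katznelson]\label{thm:katznelson}
Let $H\colon\R\to\C$. Suppose that $H\circ u$ has an absolutely convergent Fourier series whenever the real-valued $2\pi$-periodic function $u$ does. Then $H$ is real analytic.
\end{theorem}

\section{Multiplicative maps of characteristic functions}

Until \S\ref{sec:consequences} we fix a homomorphism $\Phi\colon\cPr(\R^d)\to\cPr(\R^k)$. If $\varphi=\hat\mu$, we write $\Phi[\varphi]$ for the characteristic function of $\Phi[\mu]$. Thus $\Phi[\varphi\psi]=\Phi[\varphi]\Phi[\psi]$. Since $\Phi[1]$ is a continuous idempotent, $\Phi[1]=1$. The variable $s$ ranges over $\R^d$, and $t$ over $\R^k$.

\subsection{Continuity and locality}
We begin by showing that, up to shifts, $\Phi$ is continuous at the identity.

\begin{lemma}\label{lem:continuity}
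If $\mu_j\to\delta_0$ weakly, then there are $a_j\in\R^k$ such that $\delta_{a_j}*\Phi[\mu_j]\to\delta_0$ weakly. In particular, $|\Phi[\hat\mu_j]|\to1$ locally uniformly.
\end{lemma}

\begin{proof}
It suffices to show that the symmetrizations of $\Phi[\mu_j]$ tend to $\delta_0$, since we can then center at coordinatewise medians. It is enough to do so along a subsequence of any given subsequence, so we may assume that $\mu_j(\{|x|>2^{-j}\})<2^{-j}$. A series of independent variables with laws $\mu_j$ then converges almost surely. Its law $\mu$ has each $\mu_1*\cdots*\mu_j$ as a factor. Hence
\begin{align*}
  |\Phi[\hat\mu_1]|\cdots|\Phi[\hat\mu_j]|\geq|\Phi[\hat\mu]|
\end{align*}
for all $j$. The right-hand side is positive near the origin. So $|\Phi[\hat\mu_j]|^2\to1$ near the origin, which implies the claim.
\end{proof}

Say that $s$ is a \emph{frequency} of $t$ if $\Phi[\varphi](t)=0$ for every characteristic function $\varphi$ that vanishes near $s$. Let $S_t$ be the set of frequencies of $t$, and let $S=\{(s,t):s\in S_t\}$. The following properties will be used throughout.
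\begin{itemize}
\item $0\in S_t$ (vacuously), and $S_t=-S_t$.
\item $S$ is closed, because each $\Phi[\varphi]$ is continuous.
\item $S_t\subset B_r$ whenever $\Phi[\hat W_r](t)\neq0$. So for each $r>0$ we have $S_t\subset B_r$ for all $t$ near $0$, and $S_0=\{0\}$.
\item The sets $S_t$ are uniformly bounded for $t$ in any ball. This follows from the previous point and Lemma~\ref{lem:continuity}, since $W_R\to\delta_0$ as $R\to\infty$.
\end{itemize}

\begin{lemma}\label{lem:local}
If two characteristic functions $\varphi,\varphi'$ agree near $S_t$, then $\Phi[\varphi](t)=\Phi[\varphi'](t)$.
\end{lemma}

\begin{proof}
Suppose that they agree on the open set $U\supset S_t$, and choose $R$ with $\Phi[\hat W_R](t)\neq0$. Near each point of the compact set $\overline{B_R}\setminus U$, some characteristic function vanishes whose image under $\Phi$ is non-zero at $t$. Multiplying $\hat W_R$ by finitely many of these gives a characteristic function $\psi$ that vanishes outside $U$ and has $\Phi[\psi](t)\neq0$. Now apply $\Phi$ to the identity $\psi\varphi=\psi\varphi'$.
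\end{proof}

The law $\Phi[\Po(\theta)]$ is infinitely divisible, because $\Po(\theta)$ is. Hence $\Phi[E_\theta]$ has no zeros. Let $\Lambda[\hat\theta]$ be its continuous logarithm that vanishes at $t=0$. This is additive in $\theta$, so it extends to an additive map $f\mapsto\Lambda[f]$ on $\cB$. Note that $\Lambda$ vanishes on the constants, and that $\Lambda[f](-t)=\overline{\Lambda[f](t)}$.

\begin{proposition}\label{prop:Lambda}
Let $B\subset\R^k$ be a ball about the origin.
\begin{enumerate}
\item[(i)] There is a $C$ such that for every $f\in\cB$, some $a\in\R^k$ satisfies $\|\Lambda[f]-ia\cdot t\|_B\leq C\|f\|$. In particular, $\|\re\Lambda[f]\|_B\leq C\|f\|$ and $\|\exp\Lambda[f]\|_B\leq\ee^{C\|f\|}$.
\item[(ii)] If $f$ vanishes near $S_t$, then $\Lambda[f](t)=0$.
\item[(iii)] For each $r>0$ there is a $C_r$ such that $\|\Lambda[f]\|_B\leq C_r\|f\|$ for all $f$ that vanish on $B_r$.
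\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that $\theta_j\geq0$ and $\|\theta_j\|\to0$. By Lemma~\ref{lem:continuity}, suitable translates $\kappa_j$ of $\Phi[\Po(\theta_j)]$ tend weakly to $\delta_0$. If $v$ is a Schwartz function with $\hat v=1$ on $B$, then $\kappa_j*v\to v$ in $L^1$, and so $\|\hat\kappa_j-1\|_B\to0$. By the power series of the logarithm, $\|\log\hat\kappa_j\|_B\to0$.

Hence there is a $\delta>0$ such that, whenever $\theta\geq0$ and $\|\theta\|\leq\delta$, some $a$ satisfies $\|\Lambda[\hat\theta]-ia\cdot t\|_B\leq1$. Since $\Lambda$ commutes with rational scalars, (i) follows for all positive $\theta$, with $C=2/\delta$. For a signed measure, use the Jordan decomposition.

(ii) Write $f=\hat\theta-\hat\theta'$ with $\theta,\theta'\geq0$. Since $0\in S_t$, we have $E_{\theta/n}=E_{\theta'/n}$ near $S_t$ for every $n\geq 1$. By Lemma~\ref{lem:local}, $\exp(\Lambda[f](t)/n)=1$ for every $n$.

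(iii) By (ii), $\Lambda[f]$ vanishes on a ball $B_\varepsilon\subset B$ that does not depend on $f$. So the vector $a$ in (i) satisfies $|a|\leq C\|f\|/\varepsilon$.
\end{proof}

Bounded additive maps are linear over $\R$. So $\re\Lambda$ is real-linear on $\cB$, and $\Lambda$ is real-linear on $\cG$.

\subsection{Extending the domain of $\Phi$}
We will need to alter a characteristic function freely away from the origin. This is possible at the price of a compound Poisson factor.

\begin{lemma}\label{lem:dominate}
Let $\varphi$ be a characteristic function, and let $K\subset\R^d\setminus\{0\}$ be compact. There is a $C$ such that for every $g\in\cG$ supported in $K$, there is a $\theta\geq0$ with $\|\theta\|\leq C\|g\|$ for which $E_\theta\cdot(\varphi+g)$ is a characteristic function.
\end{lemma}

\begin{proof}
Write $\varphi=\hat\mu$ and $g=\hat\nu$. Choose $r$ with $B_r\cap K=\emptyset$, and a Schwartz function $v$ with $\hat v=1$ on $K$. By \eqref{eq:W}, $|v|\leq C\,W_r*\mu$. Put $\theta=C\,|\nu|*W_r$. Then
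\begin{align*}
  |\nu|=|\nu*v|\leq|\nu|*|v|\leq\theta*\mu.
\end{align*}
Since $\hat\theta=0$ on $K$, we have $E_\theta\, g=\ee^{-\|\theta\|}g$. So $E_\theta\cdot(\varphi+g)$ is the transform of
\begin{align*}
  \Po(\theta)*\mu+\ee^{-\|\theta\|}\nu\geq\ee^{-\|\theta\|}(\theta*\mu+\nu)\geq0,
\end{align*}
and its value at the origin is one.
\end{proof}

Let $\cC$ be the set of $u\in\cB$ such that $E_\theta u$ is a characteristic function for some $\theta\geq0$. For such $u$ define
\begin{align*}
  \Phi[u]=\frac{\Phi[E_\theta u]}{\Phi[E_\theta]}.
\end{align*}
This continuous function does not depend on the choice of $\theta$, as one sees by applying $\Phi$ to $E_\theta E_{\theta'}u$. The extension is multiplicative, and Lemma~\ref{lem:local} remains true on $\cC$. If $u\in\cC$ vanishes near a point of $S_t$, then $\Phi[u](t)=0$.

By Lemma~\ref{lem:dominate}, $\cC+\cG\subseteq\cC$. That lemma and Proposition~\ref{prop:Lambda}(i) also show that for each ball $B$ and each compact $K\subset\R^d\setminus\{0\}$, there is a $C$ such that
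\begin{align}\label{eq:bound}
  \|\Phi[1+g]\|_B\leq\ee^{C\|g\|}\qquad\text{for all $g\in\cG$ supported in $K$.}
\end{align}
Finally, if $f\in\cB$ and $f(0)=0$, then $\ee^f$ is a quotient $E_\theta/E_{\theta'}$. Hence
\begin{align}\label{eq:exp}
  \ee^f\in\cC\qquad\text{and}\qquad\Phi[\ee^f]=\exp\Lambda[f].
\end{align}

The first consequence is that a given non-zero frequency almost never occurs.

\begin{proposition}\label{prop:null}
For every $s_0\neq0$, the set $\{t:s_0\in S_t\}$ has Lebesgue measure zero.
\end{proposition}

\begin{proof}
Consider $\Phi[1-V_{s_0,w}](t)$. If $s_0\in S_t$, it equals zero. If $s_0\notin S_t$, it equals one for small $w$, by Lemma~\ref{lem:local}. By \eqref{eq:bound} and Lemma~\ref{lem:limit}, the indicator of $\{t:s_0\notin S_t\}$ agrees almost everywhere with a continuous function, on each ball about the origin. That function takes values in $\{0,1\}$ and equals one near $t=0$, so it is identically one.
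\end{proof}

\begin{lemma}\label{lem:perturb}
Let $u\in\cC$ and $s_0\neq0$. Suppose that $g_j\in\cG$, that $\|g_j\|\to0$, and that the supports of $g_j$ shrink to $\{\pm s_0\}$. Then $\Phi[u+g_j](t)\to\Phi[u](t)$ for \emph{every} $t$.
\end{lemma}

\begin{proof}
After multiplying $u$ and all the $g_j$ by one function $E_\theta$, we may assume that $u$ is a characteristic function. Passing to subsequences, we may assume that $\sum_j\|g_j\|<\infty$. Lemma~\ref{lem:dominate} gives a measure $\theta_j$ for each $g_j$, and $\theta=\sum_j\theta_j$ is finite. So $E_\theta\cdot(u+g_j)$ is a characteristic function for every $j$.

If $s_0\notin S_t$, then $\Phi[E_\theta\cdot(u+g_j)](t)=\Phi[E_\theta u](t)$ for large $j$, by Lemma~\ref{lem:local}. By Proposition~\ref{prop:null}, this covers almost every $t$. Characteristic functions that converge almost everywhere to a characteristic function converge everywhere, since the measures converge weakly. It remains to divide by $\Phi[E_\theta]$.
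\end{proof}

\begin{corollary}\label{cor:zero}
If $u\in\cC$ vanishes at a point $s_0\in S_t$, then $\Phi[u](t)=0$.
\end{corollary}

\begin{proof}
Let $g_j=-uV_{s_0,w_j}$ with $w_j\to0$. By Lemma~\ref{lem:wiener}, $\|g_j\|\to0$. Each $u+g_j$ vanishes near $s_0$, so $\Phi[u+g_j](t)=0$. Apply Lemma~\ref{lem:perturb}.
\end{proof}

\subsection{Every frequency is an atom}
In this section we show that the sets $S_t$ are countable. We first represent $\re\Lambda$ by a measure.

\begin{lemma}\label{lem:measure}
For each $t$ there is a finite, positive, symmetric measure $m_t$ on $S_t\setminus\{0\}$ such that
\begin{align}\label{eq:m}
  2\re\Lambda[f](t)=\int\big(f(s)-f(0)\big)\,\dd m_t(s)\qquad\text{for all $f\in\cB$.}
\end{align}
The mass $\|m_t\|$ is locally bounded in $t$, and $t\mapsto\int f\,\dd m_t$ is continuous for every $f\in C_c(\R^d\setminus\{0\})$.
\end{lemma}

\begin{proof}
Let $f\in\cG$ be smooth, with $\re f\leq0$. We claim that $\re\Lambda[f](t)\leq0$. The function $\ee^{jf}-1$ is supported in $\supp f$, and its derivatives of order at most $d+1$ are $O(j^{d+1})$. It is therefore the transform of a real density $\nu_j$ with
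\begin{align*}
  |\nu_j(x)|\leq Cj^{d+1}(1+|x|)^{-d-1}.
\end{align*}
Choose $r$ with $B_r\cap\supp f=\emptyset$, fix $\delta>0$, and let $\theta_j=\delta jW_r$. Then $E_{\theta_j}=\ee^{-\delta j}$ on $\supp f$. So $E_{\theta_j}\ee^{jf}$ is the transform of
\begin{align*}
  \Po(\theta_j)+\ee^{-\delta j}\nu_j\geq\ee^{-\delta j}\Big(\frac{(\delta j)^{d+2}}{(d+2)!}\,W_r^{*(d+2)}+\nu_j\Big).
\end{align*}
By \eqref{eq:W}, this is non-negative for large $j$. Hence $|\Phi[E_{\theta_j}\ee^{jf}]|\leq1$, that is,
\begin{align*}
  \delta j\re\Lambda[\hat W_r](t)+j\re\Lambda[f](t)\leq0.
\end{align*}
Dividing by $j$ and letting $\delta\to0$ proves the claim.

By the claim, the real-linear functional $f\mapsto2\re\Lambda[f](t)$ on smooth elements of $\cG$ vanishes on purely imaginary $f$, and is non-negative on non-negative $f$. So it is given by a positive symmetric Radon measure $m_t$ on $\R^d\setminus\{0\}$. By Proposition~\ref{prop:Lambda}(ii), $m_t$ is carried by $S_t$.

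The non-negative functions $V(\cdot/R)(1-V(\cdot/w))$ have bounded norms, and tend to one on $\R^d\setminus\{0\}$ as $R\to\infty$ and $w\to0$. By Proposition~\ref{prop:Lambda}(i) and Fatou's lemma, $\|m_t\|$ is finite and locally bounded. Now Lemma~\ref{lem:vanish}, applied to the difference of the two sides of \eqref{eq:m}, gives \eqref{eq:m} for all $f$. The continuity statement follows from the continuity of $\Lambda[f]$ and the bound on $\|m_t\|$.
\end{proof}

\begin{proposition}\label{prop:atom}
Every $s_0\in S_t\setminus\{0\}$ is an atom of $m_t$.
\end{proposition}

\begin{proof}
Suppose not. Choose $w_j\downarrow0$ so that $m_t(U_j)\leq2^{-j}$, where $U_j$ is the union of the balls of radius $w_j$ about $\pm s_0$. Put
\begin{align*}
  u=1-\sum_{l=1}^\infty2^{-l}V_{s_0,w_l},\qquad u_j=1-\sum_{l=1}^j2^{-l}V_{s_0,w_l}.
\end{align*}
Then $u\in1+\cG$ and $u(s_0)=0$. By Corollary~\ref{cor:zero}, $\Phi[u](t)=0$, and so by Lemma~\ref{lem:perturb}, $\Phi[u_j](t)\to0$.

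On the other hand, $u_j$ is smooth and positive, so $\log u_j\in\cG$. We have $u_j\geq u$ everywhere, $u=1$ outside $U_1$, and $u\geq2^{-l}$ on $U_l\setminus U_{l+1}$. By \eqref{eq:exp} and \eqref{eq:m},
\begin{align*}
  2\log|\Phi[u_j](t)|=\int\log u_j\,\dd m_t\geq-\sum_{l=1}^\infty l\,2^{-l}\log2>-\infty,
\end{align*}
uniformly in $j$. This is a contradiction.
\end{proof}

Hence $S_t$ is countable. Moreover, for every open $U\subset\R^d\setminus\{0\}$,
\begin{align}\label{eq:open}
  \{t:S_t\cap U\neq\emptyset\}=\{t:m_t(U)>0\}\quad\text{is open.}
\end{align}

\subsection{Affine branches}
A \emph{branch} is a continuous map $\xi\colon O\to U$ between open balls $O\subset\R^k$ and $U\subset\R^d$, with $0\notin\overline U$, such that $S_t\cap U=\{\xi(t)\}$ for all $t\in O$. By Proposition~\ref{prop:null}, a branch is not constant.

\begin{proposition}\label{prop:branches}
The graphs of the affine branches are dense in $\{(s,t)\in S:s\neq0\}$.
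\end{proposition}

\begin{proof}
Let $U_0\times O_0$ be a product of balls that meets $S$, with $0\notin\overline{U_0}$. By \eqref{eq:open}, we may shrink $O_0$ so that $S_t\cap U_0\neq\emptyset$ for all $t\in O_0$.

\emph{Step 1: finding a branch.} The set $S_t\cap U_0$ is countable and locally compact, so it has an isolated point. Hence $O_0$ is covered by the countably many sets $\{t:|S_t\cap U|=1\}$, where $U\subset U_0$ is a ball with rational center and radius. By the Baire category theorem, one of them is dense in some ball inside $O_0$. By \eqref{eq:open}, the conditions $|S_t\cap U|\geq1$ and $|S_t\cap U|\geq2$ are both open. So this set contains a ball $O\subset O_0$. For $t\in O$, write $S_t\cap U=\{\xi(t)\}$. Then $\xi$ is continuous, again by \eqref{eq:open}.

The mass $m_t(\{\xi(t)\})$ is positive. It is continuous, since it locally equals $\int f\,\dd m_t$ for a bump function $f$. Shrinking $O$, we may assume that
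\begin{align}\label{eq:lower}
  \ee^{-\|m_t\|}\,m_t(\{\xi(t)\})\geq c>0\qquad\text{for all $t\in O$.}
\end{align}

\emph{Step 2: a positive definite function.} Let $\pi_t=\Po(m_t)$, a probability measure on $\R^d$, and let $b(s,t)=\pi_t(\{s\})$. Applying \eqref{eq:m} to $f=\hat\delta_x$ gives
\begin{align*}
  \hat\pi_t(x)=|\Phi[E_{\delta_x}](t)|^2,
\end{align*}
which is a characteristic function of $t$ for each $x$. If $\gamma_j$ is the centered Gaussian law with covariance $jI$, it follows that
\begin{align*}
  \int\ee^{-is\cdot x}\hat\pi_t(x)\,\dd\gamma_j(x)=\int\ee^{-j|s-s'|^2/2}\,\dd\pi_t(s')
\end{align*}
is a continuous positive definite function of $(s,t)$. These functions decrease to $b$. So $b$ is upper semi-continuous and positive definite on $\R^d\times\R^k$, with $b(0,0)=1$.

Write $b(y-y')=\langle e_y,e_{y'}\rangle$ for unit vectors $e_y$ in a Hilbert space, and put $y(t)=(\xi(t),t)$. By \eqref{eq:lower}, $\langle e_{y(t)},e_0\rangle\geq c$. So for any $t_1,\ldots,t_N\in O$,
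\begin{align*}
  N^2c^2\leq\Big\|\sum_l e_{y(t_l)}\Big\|^2\leq N+N^2\max_{l\neq l'}b\big(y(t_l)-y(t_{l'})\big).
\end{align*}
Fix $N\geq2/c^2$. Then every $N$-tuple in $O$ contains a pair that lies in the relatively closed set
\begin{align*}
  F=\big\{(t,t')\in O\times O:b\big(y(t)-y(t')\big)\geq c^2/2\big\}.
\end{align*}
Finitely many closed sets that cover $O^N$ cannot all have empty interior. Hence $F$ contains a product of balls $O_1\times O_2$.

\emph{Step 3: affinity.} For $(t,t')\in O_1\times O_2$, the point $\xi(t)-\xi(t')$ is one of the finitely many atoms of $\pi_{t-t'}$ of mass at least $c^2/2$. The pairs in $O_1\times O_2$ with a given difference $t-t'$ form a convex set, and $\xi$ is continuous. So $\xi(t)-\xi(t')$ depends only on $t-t'$. Equivalently,
\begin{align*}
  \xi(t+\tau)-\xi(t)=\xi(t'+\tau)-\xi(t')
\end{align*}
whenever $t,t+\tau\in O_1$ and $t',t'+\tau\in O_2$. Thus the small increments of $\xi$ in $O_1$ do not depend on the base point. Being continuous, $\xi$ is affine on a smaller ball.
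\end{proof}

Next we compute $\Lambda$ along an affine branch. Denote by $\cG_U$ the set of $f\in\cG$ supported in the disjoint union $U\cup(-U)$.

\begin{proposition}\label{prop:integer}
Let $\xi\colon O\to U$ be an affine branch. There are integers $p,q$ such that, for all $t\in O$ and $f\in\cG_U$,
\begin{align}\label{eq:pq}
  \Lambda[f](t)=p\,f(\xi(t))+q\,\overline{f(\xi(t))}.
\end{align}
Moreover, $m_t(\{\xi(t)\})=p+q\geq1$.
\end{proposition}

\begin{proof}
Fix $t\in O$. The functional $f\mapsto\Lambda[f](t)$ is bounded and real-linear on $\cG_U$. If $f$ vanishes near $\xi(t)$, then it vanishes near $S_t$, and $\Lambda[f](t)=0$. By Lemma~\ref{lem:wiener}, the same conclusion holds if merely $f(\xi(t))=0$. So \eqref{eq:pq} holds with some complex numbers $p(t)$ and $q(t)$.

Taking $f$ equal to $1$ or to $i$ near a point of the branch shows that $p$ and $q$ are continuous. By \eqref{eq:m}, $\re(p(t)+q(t))=m_t(\{\xi(t)\})>0$. It remains to show that $p$ and $q$ take integer values.

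For real $z$, define
\begin{align*}
  H_t(z)=\begin{cases}
    z^{p(t)+q(t)}&z>0,\\
    0&z=0,\\
    \ee^{i\pi(p(t)-q(t))}\,|z|^{p(t)+q(t)}&z<0.
  \end{cases}
\end{align*}
This is jointly continuous in $(t,z)$. We claim that for every real-valued $g\in\cG_U$,
\begin{align}\label{eq:H}
  \Phi[1+g](t)=H_t\big(1+g(\xi(t))\big).
\end{align}
Let $z=1+g(\xi(t))$. If $z=0$, this is Corollary~\ref{cor:zero}. Otherwise, Lemma~\ref{lem:wiener} gives an $f\in\cG_U$ with $\ee^f=1+g$ near $\xi(t)$, and with $f(\xi(t))$ equal to $\log z$ or to $\log|z|+i\pi$, according to the sign of $z$. Then $\ee^f=1+g$ near $S_t$, and \eqref{eq:H} follows from Lemma~\ref{lem:local} and \eqref{eq:exp}.

We now zoom in on a point $t_0\in O$. Write $\xi(t)=s_0+L(t-t_0)$. Since $L\neq0$, there are $\tau\in\R^k$ and $x\in\R^d$ with $x\cdot L\tau=1$. Let $u$ be a real-valued $2\pi$-periodic function with an absolutely convergent Fourier series. Put
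\begin{align*}
  G(s)=\big(u(x\cdot s)-1\big)V(s/R),\qquad g_w(s)=G\Big(\frac{s-s_0}{w}\Big)+G\Big(\frac{-s-s_0}{w}\Big),
\end{align*}
where $R$ is so large that $G(\lambda L\tau)=u(\lambda)-1$ for $|\lambda|\leq2\pi$. For small $w$, the functions $g_w$ belong to $\cG_U$, are supported in a fixed compact subset of $U\cup(-U)$, and satisfy $\|g_w\|\leq2\|G\|$. By \eqref{eq:bound} and \eqref{eq:H}, the functions
\begin{align*}
  \lambda\longmapsto\Phi[1+g_w](t_0+w\lambda\tau)=H_{t_0+w\lambda\tau}(u(\lambda))
\end{align*}
are bounded in $\cA((-2\pi,2\pi))$ as $w\to0$. They converge to the continuous function $H_{t_0}\circ u$, which therefore lies in $\cA((-2\pi,2\pi))$ by Lemma~\ref{lem:limit}. A periodic function that locally agrees with transforms has an absolutely convergent Fourier series, by a partition of unity. So Theorem~\ref{thm:katznelson} applies, and $H_{t_0}$ is real analytic.

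Analyticity at $z=0$ forces $p(t_0)+q(t_0)$ to be a positive integer $n$, and $H_{t_0}(z)=z^n$ for all real $z$. Hence $\ee^{i\pi(p(t_0)-q(t_0))}=(-1)^n$, so that $p(t_0)-q(t_0)\in n+2\Z$. Thus $p(t_0)$ and $q(t_0)$ are integers.
\end{proof}

\subsection{From branches to linear maps}

\begin{proposition}\label{prop:linear}
There is a finite set $\cL=-\cL$ of non-zero linear maps $\R^k\to\R^d$ such that $S_t=\{0\}\cup\{Lt:L\in\cL\}$ for all $t$. Furthermore, there are integers $p_L$, with $p_L+p_{-L}\geq1$, such that
\begin{align}\label{eq:linear}
  \Lambda[f](t)=\sum_{L\in\cL}p_L\,f(Lt)\qquad\text{for all $f\in\cG$ and $t\in\R^k$.}
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:measure}, the function $(s,t)\mapsto m_t(\{s\})$ is upper semi-continuous on $\{s\neq0\}$. By Propositions~\ref{prop:branches} and~\ref{prop:integer}, it is therefore at least one at every point of $S$ with $s\neq0$. So it takes values in $\{0\}\cup[1,\infty)$, and $|S_t|\leq1+\|m_t\|$.

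Let $\xi$ be an affine branch defined on $O$, and extend it affinely to $\R^k$. Since $\xi$ is not constant, $\xi(t)\neq0$ for almost every $t$. Let $\kappa_t=m_t-\|m_t\|\delta_0$. By \eqref{eq:m}, $\hat\kappa_t(x)=2\re\Lambda[\hat\delta_x](t)$, so Proposition~\ref{prop:Lambda}(i) allows us to apply Lemma~\ref{lem:atoms}. On every ball containing $O$, the function $m_t(\{\xi(t)\})$ thus agrees almost everywhere with a continuous function. That function takes values in $\{0\}\cup[1,\infty)$ and is at least one on $O$, so it is at least one throughout.

Hence $\xi(t)\in S_t$ for almost every $t$, and then for every $t$, because $S$ is closed. Since $S_0=\{0\}$, the map $\xi$ is linear. Let $\cL$ be the set of linear maps that arise in this way. It is symmetric. It is finite, since $|S_t|$ is locally bounded and finitely many distinct linear maps take distinct values at almost every $t$. By Proposition~\ref{prop:branches}, $S_t=\{0\}\cup\{Lt:L\in\cL\}$.

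Let $\Omega$ be the set of $t$ for which the points $Lt$, $L\in\cL$, are distinct. These points are then non-zero, as $\cL=-\cL$. The set $\Omega$ is open, symmetric and of full measure. Near each $t\in\Omega$, every $L\in\cL$ is an affine branch. Any $f\in\cG$ agrees near $S_t$ with a sum of functions supported near the pairs $\pm Lt$. So Proposition~\ref{prop:integer} gives integers $p_L(t)$, with $p_L(t)+p_{-L}(t)\geq1$, such that
\begin{align*}
  \Lambda[f](t)=\sum_{L\in\cL}p_L(t)f(Lt)\qquad\text{for all $f\in\cG$ and $t\in\Omega$.}
\end{align*}

Fix $f\in\cG$, and now let $\kappa_t=\sum_Lp_L(t)f(Lt)\delta_{Lt}$ for $t\in\Omega$. Then $\hat\kappa_t(x)=\Lambda[f\hat\delta_x](t)$. By Proposition~\ref{prop:Lambda}(iii) and Lemma~\ref{lem:atoms}, $p_L(t)f(Lt)$ agrees almost everywhere with a continuous function. Since $f$ is arbitrary and $p_L$ takes integer values, $p_L$ is almost everywhere constant on each component of $\{t:Lt\neq0\}$.

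This set is either connected or a union of two opposite half-spaces. The identity $\Lambda[f](-t)=\overline{\Lambda[f](t)}$ gives $p_L(-t)=p_L(t)$. So $p_L$ is almost everywhere constant, and \eqref{eq:linear} follows by continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $f\in\cB$, let
\begin{align*}
  \Delta[f](t)=\Lambda[f](t)-\sum_{L\in\cL}p_L\big(f(Lt)-f(0)\big).
\end{align*}
Fix $t,t'$, and consider the functional $f\mapsto\Delta[f](t+t')-\Delta[f](t)-\Delta[f](t')$. It is bounded, by Proposition~\ref{prop:Lambda}(i), because the linear term there cancels. It vanishes on the constants, on $\cG$ by \eqref{eq:linear}, and on functions that vanish on a large enough ball by Proposition~\ref{prop:Lambda}(ii). By Lemma~\ref{lem:vanish} it is zero.

So $\Delta[f]$ is a continuous additive function of $t$, with $\Delta[f](-t)=\overline{\Delta[f](t)}$. Hence there is an additive $a\colon\cB\to\R^k$, vanishing on the constants, such that
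\begin{align}\label{eq:final}
  \Lambda[f](t)=i\,a(f)\cdot t+\sum_{L\in\cL}p_L\big(f(Lt)-f(0)\big).
\end{align}
If $f$ vanishes near the origin, then $\Lambda[f](t)$ and the sum both vanish for small $t$, and so $a(f)=0$.

Take $f=\hat\delta_x$, where $x$ is such that the points $L^{\mathsf T}x$ are distinct. The law $\Phi[\Po(\delta_x)]$ is infinitely divisible. By \eqref{eq:final} and the uniqueness of the L\'evy--Khinchin representation, its L\'evy measure is $\sum_Lp_L\delta_{L^{\mathsf T}x}$. Hence $p_L\geq0$ for all $L$. Let $A_1,\ldots,A_n$ be the list in which each $L^{\mathsf T}$ appears $p_L$ times.

Let $\varphi=\hat\mu$ be any characteristic function. By Lemma~\ref{lem:wiener}, there is an $f\in\cB$ with $f(0)=0$ and $\ee^f=\varphi$ near the origin. Put $h(\mu)=a(f)$. Any two such functions $f$ agree near the origin, so $h$ is well defined and additive. We claim that for every $t$,
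\begin{align}\label{eq:formula}
  \Phi[\varphi](t)=\ee^{ih(\mu)\cdot t}\prod_{l=1}^n\varphi(A_l^{\mathsf T}t).
\end{align}

Suppose first that $\varphi(Lt)=0$ for some $L\in\cL$. The left-hand side vanishes by Corollary~\ref{cor:zero}. The right-hand side vanishes because $\varphi(-Lt)=0$ as well, and $p_L+p_{-L}\geq1$.

Otherwise, $\varphi$ has no zeros on the finite symmetric set $S_t$. By Lemma~\ref{lem:wiener}, we can then choose $f$ so that $\ee^f=\varphi$ near all of $S_t$. Now \eqref{eq:formula} follows from Lemma~\ref{lem:local}, \eqref{eq:exp} and \eqref{eq:final}.

The right-hand side of \eqref{eq:formula} is the characteristic function of $A_1X_1+\cdots+A_nX_n+h(\mu)$. For uniqueness, note that in any such representation the L\'evy measure of $\Phi[\Po(\delta_x)]$ is $\sum_l\delta_{A_lx}$ for almost every $x$. This determines the maps $A_l$ up to order, and they determine $h$.
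\end{proof}

\subsection{Proofs of Theorem~\ref{thm:boltzmann} and the corollaries}\label{sec:consequences}

We will use the fact that a sum of two or more independent non-constant variables has at least three points in its support.

\begin{proof}[Proof of Theorem~\ref{thm:boltzmann}]
For $\sigma\in\cS$, let $D(\sigma)=\{\beta:Z_\sigma(\beta)<\infty\}$. This is a non-empty interval. Since $Z_{\sigma*\tau}=Z_\sigma Z_\tau$, we have $D(\sigma*\tau)=D(\sigma)\cap D(\tau)$.

Let $W'(x)=W(x)(1+\cos3x)$. This is a probability density, different from $W$, whose transform agrees with $\hat W$ on $(-1,1)$. Hence $W*W=W'*W$. Let $\tau,\tau'\in\cS$ be the preimages of $W$ and $W'$. Then $\tau*\tau$ is proportional to $\tau'*\tau$, while $\tau$ is not proportional to $\tau'$.

If $D(\tau)\cap D(\tau')$ had non-empty interior, we could cancel $Z_\tau$ there. The Laplace transforms of $\tau$ and $\tau'$ would be proportional on an interval, and so the measures would be proportional. Thus $D(\tau*\tau')$ is a single point $\beta$. For every $\sigma\in\cS$, the set $D(\sigma*\tau*\tau')=D(\sigma)\cap\{\beta\}$ is non-empty. So $\beta$ is the unique point common to all the sets $D(\sigma)$.

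Now $\Phi_\beta\circ\Phi^{-1}$ is an endomorphism of $\cPr(\R)$. By Theorem~\ref{thm:main}, it takes the law $\mu$ of $X$ to the law of $c_1X_1+\cdots+c_nX_n+h'(\mu)$, with all $c_l\neq0$. Its image contains a measure supported on exactly two points, so $n=1$. The theorem follows with $c=1/c_1$ and $h(\sigma)=-h'(\Phi[\sigma])/c_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borel}]
If $h=0$, then $\Phi$ is clearly continuous. Conversely, suppose that $\Phi$ is Borel. By \eqref{eq:formula}, $ih(\mu)$ is the gradient at $t=0$ of $\Phi[\hat\mu](t)/\prod_l\hat\mu(A_l^{\mathsf T}t)$. This is a limit of difference quotients, so $h$ is Borel. Hence
\begin{align*}
  \nu\longmapsto a(\hat\nu)=h(\Po(\nu^+))-h(\Po(\nu^-))
\end{align*}
is a Borel additive map on the real Banach space $L^1(\R^d)$. By Banach's theorem on Borel homomorphisms of Polish groups (see~\cite{Rosendal}), it is continuous.

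Let $f\in\cB$ with $f(0)=0$. For every $w>0$, the function $fV(\cdot/w)$ is the transform of an element of $L^1$, and it agrees with $f$ near the origin. So $a(f)=a(fV(\cdot/w))$, which tends to zero with $w$ by Lemma~\ref{lem:wiener}. Thus $h=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:support}]
The map $\Phi_\beta\colon\cM_\beta\to\cPr(\R^d)$ is an isomorphism that preserves supports. So it suffices to show that an endomorphism $\Phi$ of $\cPr(\R^d)$ with $\supp\Phi[\mu]\subseteq\supp\mu$ is the identity. Write $\Phi$ as in Theorem~\ref{thm:main}, and recall from its proof that $h(\mu)$ depends only on the values of $\hat\mu$ near the origin.

Fix $\mu$, and let $\rho$ be the continuous density of $\mu*W$. It is positive, and $\supp\hat\rho\subset B_1$. For $0<\eta<1$, let
\begin{align*}
  \mu_\eta=\eta^d\sum_{x\in\eta\Z^d}\rho(x)\delta_x.
\end{align*}
By Poisson summation, $\mu_\eta$ is a probability measure whose transform agrees with $\hat\rho$ near the origin. So $h(\mu*W)=h(\mu_\eta)$. Since $0\in\supp\mu_\eta$, we have $h(\mu_\eta)\in\supp\Phi[\mu_\eta]\subseteq\eta\Z^d$. As $\eta$ is arbitrary, $h(\mu*W)=0$ for every $\mu$. Taking $\mu=\delta_0$ gives $h(W)=0$, and so $h=0$.

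Since $\Phi[\delta_x]=\delta_x$ for all $x$, the sum $A_1+\cdots+A_n$ is the identity. Choose $x$ with $A_lx\neq0$ for all $l$. The image of $(\delta_0+\delta_x)/2$ is supported on at most two points, so $n=1$. Hence $\Phi$ is the identity.
\end{proof}

\end{document}
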